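\documentclass[aps,prl,twocolumn,amsmath,amssymb,10pt]{revtex4-2}
\allowdisplaybreaks

\begin{document}

\title{Preparing and Certifying Fractional Quantum Hall States of Any Size\\ in Weakly Interacting Fermi Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rotating optical potentials can transfer trapped fermions to the lowest Landau level while the trap stays at rest. For six atoms, beams of orders three and four were recently shown to reach four states at or near the integer filling $\nu=2$. Such spectroscopy cannot select the standard fractional states, which the contact interaction leaves degenerate. Here, we prove that at sufficiently weak coupling the same two beams connect any two states with equal spin quantum numbers, for every particle number $N$, unless the total spin is maximal. With one additional singlet pair, the gas simulates any spin-independent few-body interaction with polynomial overhead. Together with the recently proven gap of the Haldane pseudopotential, this gives an explicit pulse sequence that turns a nonrotating ground state into the $\nu=1/3$ Laughlin state in a time polynomial in $N$ and in the inverse error. Polynomially many snapshots then certify this state against all other states in the lowest Landau level. Our preparation bounds include counterrotating terms and Landau level mixing. They establish scalability in principle, with exponents that we have not optimized.
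\end{abstract}

\maketitle

A neutral atom in a two-dimensional harmonic trap has the same orbitals as an electron in a magnetic field, which has long made trapped gases candidates for fractional quantum Hall (FQH) physics~\cite{cooper08}. The trap does not have to rotate for this purpose. At weak coupling, states in the lowest Landau level (LLL) are excited states of the static trap with large angular momentum~\cite{wilkin98,cooper08}. The difficulty lies in reaching them, and experiments with single-atom resolution have so far produced FQH states of two or three atoms~\cite{leonard23,lunt24,kwan26}.

Proposals for larger samples use slow ramps of a rotating deformation~\cite{popp04,palm20,andrade21}, resonant stirring~\cite{baur08}, or the injection of particles~\cite{grusdt14,dutta18,tabarelli26}. They are supported by scaling estimates and by numerical results for small systems, for example up to eight bosons in Ref.~\cite{tabarelli26}. Universal control of fermions has been established for optical superlattices with tunable parameters~\cite{hu25,calliari26}. A single harmonic trap, however, has no sites to address, and its levels are equally spaced. To our knowledge, it has remained open which FQH states of a Fermi gas can be reached in such a trap, and whether any can be reached in polynomial time.

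In this Letter, we answer both questions for weak $s$-wave interactions. Apart from the fully polarized case, spin conservation is the only restriction on the states that can be reached, and the $\nu=1/3$ Laughlin state~\cite{laughlin83} can be prepared in polynomial time. We also give an imaging observable that bounds the fidelity with this state.

Our work builds on that of Bekassy, Fogelstr\"om, and Hofmann~\cite{bekassy25}, who extended the two-atom protocol of Ref.~\cite{lunt24} to $N=6$. The protocol uses Laguerre-Gauss beams to apply the potential
\begin{equation}\label{eq:drive}
\delta H_m=\lambda\, e^{-i\Omega_p t}\sum_i z_i^m+\text{h.c.},
\end{equation}
where $z_i$ is the complex coordinate of atom $i$. With $m=3$ and $m=4$, Ref.~\cite{bekassy25} reaches the Halperin~\cite{halperin83} state $(1,1,0)$, a Slater determinant at $\nu=2$, and three of its excitations. The target is selected by its interaction energy, and snapshots tell the four states apart. This selection fails for a fractional state such as the $(3,3,2)$ singlet at $\nu=2/5$, which shares its vanishing interaction energy with many states of equal spin and angular momentum. We keep the same two beams and use them to reshape the interaction.

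We first specify the model and state three results on state preparation. We then show how the beams give control of single-particle orbitals, how this control converts the contact interaction into other interactions, and how the Laughlin state is grown atom by atom. Imaging is treated last. The End Matter completes the proofs.

We set $\hbar$, the atomic mass, and the trap frequency to one and consider two-component fermions with
\begin{equation}\label{eq:H}
H=H_0+V+\delta H_m,\quad
V=\tilde g\!\int\! d^2r\,\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow ,
\end{equation}
where the coupling $\tilde g>0$ is constant in time. The orbitals $|n,k\rangle$ of the oscillator $H_0$ have energy $n+k+1$ and angular momentum $k-n$, and the LLL is $n=0$. We have $z=a+b^\dagger$, where $a$ lowers the cyclotron number $n$ and $b$ lowers the guiding-center number $k$. A contact interaction in two dimensions requires a cutoff, and we retain the shells $n+k\le\Lambda$. The construction works for every $\Lambda$ above a threshold and does not rely on the orbitals at the cutoff.

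A \textit{sequence} is a succession of trap periods of length $2\pi$. In each period, we either wait or apply Eq.~\eqref{eq:drive} with a constant complex amplitude $|\lambda|\le1$ and
\begin{equation}
(m,\Omega_p)\in\{(3,\pm3),\,(4,\pm4),\,(3,\pm4)\}.
\end{equation}
Errors refer to the exact evolution under Eq.~\eqref{eq:H} and are measured in the norm of the state, up to a global phase.

(i) \textit{Reachability}: Let two $N$-atom states involve finitely many orbitals and have the same $S_z$ and the same total spin $S<N/2$. For every sufficiently large $\Lambda$ and every $\varepsilon>0$, there is a $g_0>0$ such that, for each $\tilde g\le g_0$, some sequence maps one state to the other with error at most $\varepsilon$.

Starting from a spin-balanced closed shell, one thus reaches the Halperin singlets $(3,3,2)$, $(5,5,4)$, and so on, as well as all their singlet excitations. The spin conditions are necessary. Equation~\eqref{eq:H} conserves spin, and for $S=N/2$ the interaction vanishes, so that a Slater determinant remains one. Both beams are needed too, since a beam of order $m$ conserves angular momentum modulo $m$.

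Result (i) gives no bound on the duration. We call a task \textit{efficient} if there is a polynomial $p$ in $\Lambda$ and $1/\varepsilon$ such that, for each $\tilde g\le1/p$, a sequence of duration at most $p/\tilde g$ performs it with error at most $\varepsilon$.

(ii) \textit{Simulation}: Let $X$ be a spin-independent Hamiltonian on $q$ LLL orbitals, with at most $r$-body terms ($r$ fixed) and coefficients of modulus at most one. If one further orbital holds a singlet pair, then $e^{-iXt}$ can be applied efficiently to any state of definite total spin in the $q$ orbitals, including polarized states. The pair is returned unchanged. Here, $p$ is also polynomial in $|t|$, and the threshold for $\Lambda$ is linear in $q$.

(iii) \textit{Laughlin state}: Start from a noninteracting ground-state determinant of $N+1$ spin-up atoms and one spin-down atom in the static trap. The $N$-atom state
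\begin{equation}\label{eq:laughlin}
\Psi_N\propto\prod_{i<j}(z_i-z_j)^3\,e^{-\sum_i|z_i|^2/2}
\end{equation}
can be prepared efficiently, with the remaining singlet pair in an orbital outside the droplet. The threshold for $\Lambda$ is linear in $N$.

Taking $\Lambda\propto N$ and $\tilde g=1/p$ makes the total time polynomial in $N$ and $1/\varepsilon$. The sequence needs no measurements, and its parameters require no many-body diagonalization. The End Matter extends (iii) to spin-balanced gases and to collective excitations.

The derivation uses standard tools of average Hamiltonian theory~\cite{viola99,wocjan02}. For Hermitian operators,
\begin{subequations}\label{eq:product}
\begin{align}
\prod_j e^{-i\tau A_j}&=e^{-i\tau\sum_jA_j}+O(\tau^2w^2),\label{eq:sum}\\
e^{-i\tau A}e^{-i\tau B}e^{i\tau A}e^{i\tau B}&=e^{-\tau^2[A,B]}+O(\tau^3w^3),
\end{align}
\end{subequations}
where $w$ is the sum of the norms of the operators involved. If $w$ is polynomially bounded, polynomially many repetitions implement the sum or the commutator to any inverse-polynomial accuracy. The cost stays polynomial when these formulas are nested a fixed number of times. Moreover, if $K$ has integer eigenvalues, the \textit{filter}
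\begin{equation}\label{eq:filter}
X\mapsto\frac1R\sum_{l=0}^{R-1}e^{-2\pi il\kappa/R}\,e^{2\pi ilK/R}Xe^{-2\pi ilK/R}
\end{equation}
retains exactly those matrix elements of $X$ that change $K$ by $\kappa$ modulo $R$.

We begin with single-particle control. A resonant pulse with $\Omega_p=m$ drives all transitions $k\to k+m$ at once, and one with $\Omega_p=-m$ does the same for $n$. Selecting one transition requires a nonlinearity~\cite{lloyd99}, which the $m=3$ beam supplies when it is detuned to $\Omega_p=\pm4$. Its second-order light shift is $\frac{6}{35}|\lambda|^2K_\pm$ per atom, where
\begin{equation}\label{eq:kerr}
K_+=35k^2+28nk+3n^2+49k+17n+30
\end{equation}
and $K_-$ follows by exchanging $n$ and $k$. Up to constants, the transition $k\to k+m$ changes $K_+$ and $K_-$ by
\begin{equation}\label{eq:changes}
m(70k+28n)\quad\text{and}\quad m(6k+28n).
\end{equation}
These two numbers determine $(n,k)$, so filtering with both $K_+$ and $K_-$ isolates a single transition. Steps of three and four connect all orbitals. As detailed in the End Matter, any spin-independent one-body unitary on the shells up to $2d$ therefore takes polynomially many pulses, provided that $\Lambda\ge2d+12$.

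We use this control to move all atoms to the first $d$ orbitals of the LLL, with $d$ an odd prime. Let $\mathcal H$ be the space of states with the given spin in these orbitals. Since Eq.~\eqref{eq:H} commutes with spin rotations, we may take $S_z=S$. Let $P_m$ count the pairs of atoms with relative angular momentum $m$. During a wait, the interaction acts to first order as the pseudopotential $(\tilde g/2\pi)P_0$~\cite{haldane83}. We denote the projection of $P_0$ onto $\mathcal H$ by $h$. A \textit{circuit} is a product of one-body unitaries $u\in U(d)$ and of factors $e^{-i\tau h}$ with $0\le\tau\le1$. The End Matter shows that circuits of polynomial length can be run efficiently, even though the interaction is never switched off.

We call a Hermitian operator $A$ on $\mathcal H$ \textit{available} if its norm is polynomial in $d$ and if $e^{-itA}$ is approximated, up to a phase, by circuits whose length is polynomial in $d$, $|t|$, and the inverse error. A general operator is available if its two Hermitian parts are. By Eq.~\eqref{eq:product}, availability is preserved by changes of orbital basis, by commutators, and by linear combinations with polynomially many terms and polynomially bounded coefficients.

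For $h$ itself to be available, we must reverse its sign. The Clifford group $\mathcal C\subset U(d)$ has $d^3(d^2-1)$ elements up to phases and is a unitary 2-design~\cite{gross07}, meaning that it averages two-body operators in the same way as $U(d)$ does. The contact interaction acts only on pairs with a symmetric orbital wave function, which are spin singlets. Its average is hence proportional to the number of singlet pairs, $N(N+2)/8-S(S+1)/2$, which is constant on $\mathcal H$. It follows that
\begin{equation}
-h=\sum_{u\in\mathcal C,\,u\ne1}uhu^\dagger+\text{const},
\end{equation}
and Eq.~\eqref{eq:sum} implements the right-hand side with positive times only.

Next, we extract a single scattering process from $h$. Define the hopping and singlet-pair operators
\begin{equation}
E_{ij}=\sum_\sigma c_{i\sigma}^\dagger c_{j\sigma},\qquad
\xi_{ij}^\dagger=c_{i\uparrow}^\dagger c_{j\downarrow}^\dagger+c_{j\uparrow}^\dagger c_{i\downarrow}^\dagger .
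\end{equation}
The symmetric two-atom states with $(k_1,k_2)=(0,0)$, $(0,1)$, and $(1,1)$ have different angular momenta and $\langle P_0\rangle=1$, $1$, and $1/2$. For the orbitals $\alpha,\beta=(|0,0\rangle\pm|0,1\rangle)/\sqrt2$, this gives
\begin{equation}
\langle\alpha\alpha|P_0|\beta\beta\rangle=\tfrac14-\tfrac12+\tfrac18=-\tfrac18 .
\end{equation}
We filter $h$ with the occupations of $\alpha$ and $\beta$, using $R=5$ and $\kappa=2$ and $-2$, respectively. The only term left is $-\frac1{32}\xi^\dagger_{\alpha\alpha}\xi_{\beta\beta}$. Pair hopping between any two orthogonal orbitals is thus available. Since $2\xi^\dagger_{ij}=\xi^\dagger_{++}-\xi^\dagger_{--}$ for $\pm=(|i\rangle\pm|j\rangle)/\sqrt2$, the same holds for every $\xi^\dagger_{o_1o_2}\xi_{i_1i_2}$ whose output orbitals $o$ all differ from its input orbitals $i$.

Under this condition on inputs and outputs, commutators generate all the $l$-body operators
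\begin{equation}\label{eq:monomial}
\xi^\dagger_{o_1o_2}\,E_{o_3i_3}\cdots E_{o_li_l}\,\xi_{i_1i_2},\qquad 2l<d.
\end{equation}
To see this by induction, choose an orbital $x$ that does not occur in Eq.~\eqref{eq:monomial}, and let $Y=E_{o_3i_3}\cdots E_{o_{l-1}i_{l-1}}$. The anticommutation relations give $[\xi_{ix},\xi^\dagger_{xo}]=-E_{oi}$. All other factors commute, so that
\begin{equation}\label{eq:commutator}
\bigl[\xi^\dagger_{o_1o_2}Y\xi_{i_lx},\,\xi^\dagger_{xo_l}\xi_{i_1i_2}\bigr]
=-\xi^\dagger_{o_1o_2}YE_{o_li_l}\xi_{i_1i_2}.
\end{equation}
The case $l=N$ yields (i), as shown in the End Matter. The universality of orbital rotations and pair hopping at fixed spin is known in quantum chemistry~\cite{burton23,liu26}. The new content of (i) is that the trap and the two beams supply these operations.

For fixed $l$, the operators \eqref{eq:monomial} are available, which leads to (ii). Let $\alpha$ now denote the orbital that holds the extra pair. Choose $d>2q+2r+4$, assign an empty partner $j'$ to $\alpha$ and to each of the $q$ orbitals, and set $c_{j\pm}=(c_j\pm c_{j'})/\sqrt2$. Take a normal-ordered $r$-body term $X_r$ of $X$, and in $\xi^\dagger_{\alpha\alpha}X_r\xi_{\alpha\alpha}$ replace every $c_j^\dagger$ by $c_{j+}^\dagger$ and every $c_j$ by $c_{j-}$. The result has the form \eqref{eq:monomial}. We filter out its part that conserves the number of atoms in the partner orbitals. On states with empty partners, this part acts as
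\begin{equation}\label{eq:catalyst}
2^{-r-2}\,\xi^\dagger_{\alpha\alpha}X_r\xi_{\alpha\alpha}=2^{-r}\,n_{\alpha\uparrow}n_{\alpha\downarrow}X_r ,
\end{equation}
and its adjoint acts likewise with $X_r^\dagger$. The pair sets $n_{\alpha\uparrow}n_{\alpha\downarrow}=1$. Terms of lower order are treated in the same way, and summing over all terms proves (ii). One spin-down atom can therefore mediate any interaction among the spin-up atoms. A single opposite-spin atom also serves as the control particle in the lattice processor of Ref.~\cite{calliari26}.

For (iii), we simulate the parent Hamiltonian $P_1$ of the Laughlin state. Its spin-polarized zero modes are the products of $\Psi_N$ with symmetric polynomials~\cite{haldane83,trugman85}. There is thus no zero mode below the angular momentum $M_N=3N(N-1)/2$, and $\Psi_N$ is the only one at $M_N$. We use the following recent theorem: for any number of polarized fermions in the planar LLL,
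\begin{equation}\label{eq:gap}
P_1^2\ge\gamma P_1,\qquad\gamma=1/5 .
\end{equation}
It was proven with a smaller constant in Ref.~\cite{openai26} and with this one in Corollary~1.3 of Ref.~\cite{gao26}. Results (i) and (ii) do not depend on it.

We add one atom at a time, as proposed for photons in Refs.~\cite{grusdt14,dutta18}. The LLL orbitals $k\le3N-3$ are reserved for the droplet. A one-body unitary first moves the doubly occupied orbital of the ground state to $\alpha$ and the other $N$ atoms to reservoir orbitals, all outside the droplet. Suppose that the droplet is in the state $\Psi_j$, and let $\rho$ be the next occupied reservoir orbital. We apply $P_1+\eta B(t)$, with $P_1$ restricted to the droplet orbitals and
\begin{equation}\label{eq:sweep}
B=\sin\theta\,(E_{3j,\rho}+E_{\rho,3j})+\cos\theta\,(2E_{\rho\rho}-1).
\end{equation}
The angle $\theta$ increases linearly from $0$ to $\pi$ in a time $\tau$.

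Since $M_{j+1}=M_j+3j$, the droplet has either $j$ atoms with angular momentum $M_j$ or $j+1$ atoms with angular momentum $M_{j+1}$. In this sector, $P_1$ has exactly two zero modes, namely $\Psi_j$ with $\rho$ occupied and $\Psi_{j+1}$ with $\rho$ empty. Both fit within the droplet orbitals, so the restriction does not reduce the gap \eqref{eq:gap}. The coefficient of $z_{j+1}^{3j}$ in $\Psi_{j+1}$ is proportional to $\Psi_j$. On the two zero modes, we therefore have
\begin{equation}\label{eq:twolevel}
B=\sqrt{f_{j+1}}\,\sin\theta\,\sigma_x+\cos\theta\,\sigma_z ,
\end{equation}
where $f_N$ is the occupation of the outermost orbital $k=3N-3$ in $\Psi_N$. An exponentially small $f_N$ would spoil the scheme, but we prove in the End Matter that
\begin{equation}\label{eq:edge}
f_N\ge f\equiv c\,N^{-9/2}
\end{equation}
with a constant $c>0$. The sweep is then an adiabatic passage from $\Psi_j$ to $\Psi_{j+1}$ with error
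\begin{equation}\label{eq:steperror}
O\Bigl(\frac{\eta}{\gamma}+\frac{\eta^2\tau}{\gamma}+\frac{1}{\eta\tau f^{3/2}}\Bigr).
\end{equation}
The choice $\eta=\gamma\varepsilon^2f^{3/2}/N^2$ and $\tau=N^3/(\gamma\varepsilon^3f^3)$ makes this $O(\varepsilon/N)$. We divide each of the $N$ sweeps into polynomially many intervals of constant $\theta$ and apply (ii) to each interval. This proves (iii).

We turn to imaging. Reference~\cite{bekassy25} distinguishes four known candidates by sampling collective coordinates, and it also samples pair distances. Such data can in fact bound the fidelity of an unknown state. In each snapshot, record the cloud size $s=\sum_i|z_i|^2$ and the number $C$ of pairs with $|z_i-z_j|^2<2\delta$, where $0<\delta\le1$. With $\mu=M_N+N$ and $I_m=\int_0^\delta dx\,x^me^{-x}/m!$, define
\begin{equation}
W=(\mu+1)\Bigl[1-\Bigl(1+\frac1\mu\Bigr)^{\mu}e^{-s/\mu}+\frac{15\,C}{I_1}\Bigr].
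\end{equation}
Every density matrix $\varrho$ of $N$ polarized fermions in the LLL obeys
\begin{equation}\label{eq:witness}
\langle\Psi_N|\varrho|\Psi_N\rangle\ge1-\langle W\rangle_\varrho .
\end{equation}

To prove this, we project $W$ onto the LLL. At angular momentum $M$, the factor $e^{-s/\mu}$ becomes $(1+1/\mu)^{-M-N}$, and $C$ becomes $\sum_mI_mP_m\ge I_1P_1$. The projected operator is thus at least
\begin{equation}
(\mu+1)\bigl[1-(1+1/\mu)^{M_N-M}+15P_1\bigr].
\end{equation}
For $M>M_N$, the bracket is at least $1/(\mu+1)$. For $M<M_N$, Eq.~\eqref{eq:gap} makes it at least $4-e>1$. For $M=M_N$, it is at least $3(1-|\Psi_N\rangle\langle\Psi_N|)$. These three cases give Eq.~\eqref{eq:witness}.

The Laughlin state passes this test. It contains only pairs with $m\ge3$, for which $I_m\le\delta^2I_1/6$, and hence $\langle W\rangle\le\frac54(\mu+1)N^2\delta^2$. This is below $\varepsilon$ for $\delta$ of order $\sqrt\varepsilon/N^2$. Since $I_1\ge\delta^2/(2e)$, the value of $|W|$ in any snapshot is then polynomially bounded. By Hoeffding's inequality, polynomially many independent snapshots determine $\langle W\rangle$ to within $\varepsilon$ with high confidence. The bound is of the parent-Hamiltonian type introduced in Ref.~\cite{cramer10}, and related probes of pair correlations are discussed in Ref.~\cite{yang26}. The restriction to the LLL cannot be dropped, since position images do not distinguish $\Psi_N$ from its mirror image.

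In summary, the two beams considered for six atoms near $\nu=2$ in Ref.~\cite{bekassy25} suffice to reach every state of the same nonmaximal spin at any particle number. They prepare the $\nu=1/3$ Laughlin state in polynomial time using only $s$-wave scattering, and snapshots certify it within the LLL. These are results of principle for an ideal trap. The polynomials have high degree, and the admissible coupling decreases with $N$ and with $\varepsilon$, so an experiment would need much shorter, optimized sequences. For the $(3,3,2)$ state, we have shown reachability but no time bound. Its parent Hamiltonian is covered by (ii), and a polynomial bound would require analogs of Eqs.~\eqref{eq:gap} and~\eqref{eq:edge}.

\textit{Data availability}---This work is analytical and generated no data.

\appendix
\setcounter{equation}{0}\renewcommand{\theequation}{A\arabic{equation}}

\section{END MATTER}

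\textit{Accuracy of the pulse sequences}---\textit{One-body operations}: Here, $p$ denotes a polynomial in $\Lambda$ that may change from line to line. The operators $z^m$ and $V/\tilde g$ have norm at most $p$ on the retained shells. Since $e^{-2\pi iH_0}=1$, the propagators in the laboratory frame and in the interaction picture agree after each period. We first set $V=0$. In the interaction picture,
\begin{equation}
\delta H_m=\lambda\sum_{j=0}^m\binom mj T_j\,e^{i(m-2j-\Omega_p)t}+\text{h.c.},
\end{equation}
where $T_j$ is $a^jb^{\dagger\,m-j}$, restricted to the retained shells and summed over atoms. For $\Omega_p=m$, the Dyson series over one period gives
\begin{equation}\label{eq:resonant}
U=1-2\pi i(\lambda T_0+\text{h.c.})+O(p|\lambda|^2).
\end{equation}
For $\Omega_p=-m$, the same holds with $T_m$.

For $m=3$ and $\Omega_p=\pm4$, the eight terms have the distinct frequencies $\pm1,\pm3,\pm5,\pm7$, so the first order vanishes. For nonzero integers $\nu$ and $\nu'$,
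\begin{equation}
\int_0^{2\pi}\!dt\int_0^t\!dt'\,e^{i\nu t+i\nu't'}=\frac{2\pi}{i\nu'}\,\delta_{\nu,-\nu'} .
\end{equation}
Hence $U=1-2\pi i|\lambda|^2\frac6{35}K_\pm+O(p|\lambda|^3)$, with
\begin{equation}\label{eq:K}
\frac6{35}K_\pm=\sum_{j=0}^3\binom3j^2\frac{[T_j,T_j^\dagger]}{3-2j\mp4}.
\end{equation}
In the shells up to $\Lambda-3$, the commutators per atom are
\begin{align}
[T_0,T_0^\dagger]&=-(9k^2+9k+6),\nonumber\\
[T_1,T_1^\dagger]&=k(k-1)-n(4k+2).
\end{align}
Those of $T_3$ and $T_2$ follow by exchanging $n$ and $k$ and reversing the sign. This gives Eq.~\eqref{eq:kerr}. Even at the cutoff, Eq.~\eqref{eq:K} shows that $6K_\pm$ is diagonal with integer entries. Repeating the pulse $J$ times at fixed $J|\lambda|^2$ yields $e^{-i\theta K_\pm}$ for any $\theta\in[0,12\pi]$ with error $O(p/\sqrt J)$. Periodicity covers all other $\theta$.

For transitions that start in the shells up to $2d+4$, the numbers in Eq.~\eqref{eq:changes} lie between $0$ and $280(2d+4)$. We filter Eq.~\eqref{eq:resonant} with $K_+$ and $K_-$, taking $R=280(2d+4)+1$ and absorbing the Fourier coefficients in the phase of $\lambda$. Select a transition with both orbitals in these shells. No other matrix element that involves an orbital in these shells survives. The filtered operator thus leaves them invariant and acts on them as a two-level coupling, with an arbitrary phase and a matrix element of at least one. Equation~\eqref{eq:sum} then gives any $SU(2)$ rotation of the two orbitals with polynomially many pulses.

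The steps $(n,k)\to(n,k+4)\to(n,k+1)$ and their mirror images connect all orbitals in the shells up to $2d$. By Gaussian elimination, any unitary on these orbitals is, up to a phase, a product of polynomially many such rotations.

\textit{From circuits to sequences}: A wait of duration $t\in2\pi\mathbb N$ has the propagator $1-it\bar V+O(t^2\|V\|^2)$, where $\bar V$ is the part of $V$ that commutes with $H_0$. Since $\bar V$ also conserves angular momentum, it conserves $\sum_in_i$. It therefore acts on $\mathcal H$ as $(\tilde g/2\pi)P_0$, which moves at most two atoms out of the first $d$ orbitals and none beyond $k=2d-2$. Filtering with the number of atoms in the first $d$ orbitals, with $R=3$ and $\kappa=0$, leaves $h$. All weights of this filter are positive.

Consider a circuit of length $L$. We replace each factor $e^{-i\tau h}$ by $J$ cycles of three conjugated waits, each of duration $2\pi\tau/(3J\tilde g)$. A cycle has error $O(p/J^2)$, which includes any amplitude beyond the shell $2d$. Thus $J$ of order $pL/\varepsilon$ suffices. We implement each of the $O(JL)$ one-body operations with error $\varepsilon/(JL)$. Their total duration $T_p$ is polynomial in $\Lambda$, $L$, and $1/\varepsilon$, and it is independent of $\tilde g$.

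Restoring the interaction during these pulses adds an error of at most $\|V\|T_p\le\tilde g\,pT_p$. Rounding the waits to whole periods adds $O(\tilde g\,pJL)$. Both are below $\varepsilon$ once $\tilde g$ is below an inverse polynomial. The total duration is at most $T_p+O(JL)+2\pi L/\tilde g$, as required.

\textit{Reachability}---Choose a prime $d\ge3N$ that exceeds the number of orbitals involved in the two states, as well as their shell indices. One-body operations move both states to $\mathcal H$. Let $\mathfrak g$ be the complex Lie algebra generated on $\mathcal H$ by the operators $uhu^\dagger$. It contains all operators \eqref{eq:monomial} with $l\le N$, in any orbital basis.

With $S_z=S<N/2$, we have $N_\uparrow\ge N_\downarrow\ge1$. Call a determinant \textit{nested} if its spin-down orbitals lie in the span of its spin-up orbitals. Nested determinants belong to $\mathcal H$, and they span it because $\mathcal H$ is irreducible under $U(d)$~\cite{paldus74}. Let $\phi$ and $\chi$ be two of them with mutually orthogonal orbitals $j$ and $j'$, where $j=1,\dots,N_\uparrow$ and the first $N_\downarrow$ orbitals are doubly occupied. The operator
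\begin{equation}
\xi^\dagger_{1'1'}\prod_{j=2}^{N_\downarrow}E_{j'j}^2\prod_{j=N_\downarrow+1}^{N_\uparrow}E_{j'j}\;\xi_{11}
\end{equation}
has the form \eqref{eq:monomial} with $l=N$. It maps $\phi$ to a nonzero multiple of $\chi$. It annihilates every other occupation state with the same $N_\uparrow$ and $N_\downarrow$, because $\phi$ is the only one with these orbital occupations. Hence $|\chi\rangle\langle\phi|\in\mathfrak g$.

Now let $\phi$ and $\phi'$ be arbitrary nested determinants. Since $d\ge3N$, there is a $\chi$ whose orbitals are orthogonal to those of both, and $\mathfrak g$ contains
\begin{equation}
\bigl[|\phi\rangle\langle\chi|,|\chi\rangle\langle\phi'|\bigr]=|\phi\rangle\langle\phi'|-\langle\phi'|\phi\rangle\,|\chi\rangle\langle\chi| .
\end{equation}
If $\operatorname{Tr}(YA)=0$ for all $A\in\mathfrak g$, it follows that $\langle\phi'|Y|\phi\rangle=\langle\phi'|\phi\rangle\langle\chi|Y|\chi\rangle$. The same identity for the pairs $(\phi,\phi)$ and $(\phi',\phi')$ shows that $Y$ has the same expectation value in all nested determinants. Thus $Y$ is a multiple of the identity, and $\mathfrak g$ contains every traceless operator. By the Lie algebra rank theorem~\cite{jurdjevic72}, each unitary on $\mathcal H$ is, up to a phase, a finite product of exponentials of the operators $uhu^\dagger$. These are available, which proves (i).

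\textit{Growth of the Laughlin state}---\textit{Occupation of the outermost orbital}: Let $\Delta=\prod_{i<j}(z_i-z_j)$ and $Z_N=\int|\Delta|^6e^{-s}\prod_id^2z_i/\pi$. Extracting the coefficient of $z_N^{3N-3}$ from $\Delta^3$ gives
\begin{equation}
f_N=N\,(3N-3)!\;Z_{N-1}/Z_N .
\end{equation}
The matrix with entries $z_i^ke^{-|z_i|^2/6}/\sqrt{3^kk!}$, where $0\le k<N$, has rows of norm at most one. Hadamard's inequality therefore gives $|\Delta|^2\le Fe^{s/3}$ with $F=\prod_{k<N}3^kk!$. The quantities $D_j=e^{-|z_j|^2}\prod_{i\ne j}|z_j-z_i|^6$ then satisfy
\begin{equation}
\prod_jD_j=|\Delta|^{12}e^{-s}\le F^6e^{s}.
\end{equation}

Because $\Delta$ is homogeneous, $s$ follows a gamma distribution with mean $\mu=N(3N-1)/2$. The median of a gamma distribution lies below its mean~\cite{chen86}, so the region $s\le\mu$ contributes at least half of $Z_N$. At each point of this region, some $j$ has $D_j\le F^{6/N}e^{\mu/N}$, and $|z_j|^2\le\mu$. The integrand of $Z_N$ is $D_j$ times the integrand of $Z_{N-1}$ for the other atoms. Summing over $j$ and integrating, we find $Z_N/2\le N\mu F^{6/N}e^{\mu/N}Z_{N-1}$, or
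\begin{equation}\label{eq:fbound}
f_N\ge\frac{(3N-3)!}{2\mu\,F^{6/N}e^{\mu/N}} .
\end{equation}
Stirling's formula gives $\ln F=\frac12N^2\ln(3N)-\frac34N^2+O(N)$. Up to factors bounded above and below, $F^{6/N}e^{\mu/N}$ thus equals $(3N/e)^{3N}$, while $(3N-3)!$ equals $N^{-5/2}(3N/e)^{3N}$. This proves Eq.~\eqref{eq:edge}.

\textit{Error of one sweep}: In the relevant sector, let $Q$ project onto the two zero modes, and let $P_1^{-1}$ be the inverse on their complement and zero on them. Then $\|P_1^{-1}\|\le1/\gamma$. For polarized atoms, the two terms of Eq.~\eqref{eq:sweep} anticommute, so $\|B\|\le1$ and $\int dt\,\|\dot B\|\le\pi$. The operator $Y=Q-\eta P_1^{-1}BQ$ obeys $\|Y-Q\|\le\eta/\gamma$ and
\begin{align}
&(P_1+\eta B)Y-Y\,\eta QBQ\nonumber\\
&\qquad=\eta^2\bigl(P_1^{-1}BQBQ-BP_1^{-1}BQ\bigr).
\end{align}
By Duhamel's formula, the exact evolution of a zero mode differs from its evolution under $\eta QBQ$ by at most $(2+\pi)\eta/\gamma+2\eta^2\tau/\gamma$.

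The two-level Hamiltonian $\eta QBQ$ of Eq.~\eqref{eq:twolevel} has a gap of at least $G=2\eta\sqrt f$, and its first two derivatives with respect to $t/\tau$ are $O(\eta)$. The adiabatic theorem~\cite{jansen07} bounds the error of following its upper eigenstate by $O[(\eta/G^2+\eta^2/G^3)/\tau]$. The two estimates give Eq.~\eqref{eq:steperror}.

\textit{Extensions}---\textit{Spin-balanced gas}: Start from $N+1$ doubly occupied orbitals, one of which supplies the extra pair. By (ii), each of the other pairs can be turned into a singlet shared between a reservoir orbital and a storage orbital. Spin exchange between singly occupied orbitals is a spin-independent two-body operator, so it is also covered by (ii).

Let $\chi_j$ be the total singlet in which the first $j$ reservoir atoms have spin $j/2$, and so do the first $j$ storage atoms. When the next two atoms are added, the total singlets form a two-dimensional space. It contains $\phi=\chi_j\otimes\text{singlet}$ and $\chi_{j+1}$. Since $\phi$ is maximally entangled between two spaces of dimension $2j+2$, we have $|\langle\phi|\chi_{j+1}\rangle|^2=(j+2)/(2j+2)$. The two Bloch vectors thus enclose an angle $\vartheta<\pi/2$.

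Exchange between the new reservoir spin and the previous ones rotates about $\chi_{j+1}$. We use it to move the state from $\phi$ to an angle $\vartheta$ from $\phi$. Exchange within the new pair rotates about $\phi$ and completes the transfer to $\chi_{j+1}$. Once $\chi_N$ is reached, we run the growth protocol. Being spin independent, it acts on every member of the spin-$N/2$ multiplet as it does on the polarized one. A spin-balanced gas of $2N+2$ atoms therefore efficiently yields a droplet with the orbital wave function \eqref{eq:laughlin}. Tracing out the storage atoms leaves an equal mixture of the Halperin $(3,3,3)$ states with $N_\uparrow=0,\dots,N$.

\textit{Collective excitations}: Let $A$ be a few-body operator as in (ii), not necessarily Hermitian, with $\langle\Psi_N|A|\Psi_N\rangle=0$. Examples are the projected density multipoles that create edge modes and single-mode magnetoroton states~\cite{girvin86}. Let $U$ be the growth unitary, $\Phi$ the polarized reservoir determinant, and $K$ the number of atoms that have left the reservoir. By (ii), we can efficiently apply $U$, $U^\dagger$, and the exponentials of $K$, $K^2$, and the Hermitian parts of $A$.

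A transition that raises $K$ by $l\ge1$ and $K^2$ by $l^2$ must start at $K=0$, that is, at $\Phi$. Filtering $U^\dagger AU$ with $K$ and $K^2$, using $R>2N^2$, and summing over $l$ therefore gives the two-level coupling
\begin{equation}
(1-|\Phi\rangle\langle\Phi|)\,U^\dagger AU\,|\Phi\rangle\langle\Phi|+\text{h.c.}
\end{equation}
A $\pi$ pulse with this coupling, followed by $U$, prepares $A\Psi_N/\|A\Psi_N\|$. Given the norm $\|A\Psi_N\|$, which fixes the pulse area, the cost is polynomial in $N$, $q$, $1/\varepsilon$, and $1/\|A\Psi_N\|$.

\end{document}
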